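\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myque}[mydef]{Question}
\theoremstyle{plain}
\newtheorem{mysen}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{mypro}[mydef]{Proposition}
\newtheorem{myfact}[mydef]{Fact}
\newtheorem{myclaim}{Claim}
\newtheorem{mysenx}{Theorem}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\DSS}{DSS}
\DeclareMathOperator{\ISNIC}{ISNIC}

\newcommand{\dA}{\mathbb{A}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dM}{\mathbb{M}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dS}{\mathbb{S}}
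\newcommand{\dT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}

\title{Disjoint Stationary Sequences and Countable Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E05, Secondary: 03E35, 03E55}
\keywords{Disjoint stationary sequences, Internal approachability, Mitchell forcing, Prikry forcing}

\begin{document}

\begin{abstract}
We prove in $\ZFC$ that a disjoint stationary sequence on $\mu^+$ can exist only if $\mu^{\aleph_0}>\mu$. In particular there is none on $\aleph_3$ under $\CH$, which answers a question of Jakob. We then show that this restriction is sharp by constructing models in which such a sequence exists for every regular $\mu>\aleph_0$ with $\mu^{\aleph_0}>\mu$. In these models the continuum can be arbitrarily large, or $\aleph_\omega$ can be a strong limit while $\aleph_{\omega+2}$ carries a sequence. We also obtain disjoint stationary sequences on a proper class of cardinals.
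\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a regular uncountable cardinal. A \emph{disjoint stationary sequence on $\mu^+$} attaches pairwise disjoint stationary sets $\cS_\alpha\subseteq[\alpha]^{<\mu}$ to stationarily many $\alpha<\mu^+$ of cofinality $\mu$. Krueger (see \cite{Krueger}) introduced this notion as a weakening of the disjoint club sequences of \cite{FK}. The principle $\DSS(\mu^+)$, which asserts that such a sequence exists, refutes the approachability property at $\mu$. It is closely tied to the variants of internal approachability of Foreman and Todorcevic (see \cite{FT}).

Krueger forced single instances of $\DSS$ from a Mahlo cardinal and asked whether successive instances can hold together. Levine (see \cite{Levine}) obtained $\DSS(\aleph_2)\wedge\DSS(\aleph_3)$. The strongest earlier result known to us is due to Jakob (see \cite{Jakob}), who used countably many Mahlo cardinals to force $\DSS(\aleph_{n+2})$ for all $n\in\omega$. His model also satisfies the principles $\ISNIC^+(\aleph_{n+2})$, which separate internal stationarity from internal clubness in a strong way (see Definition \ref{DefInt}). All of these constructions add many reals. Jakob noted that they therefore cannot reach all successors of regular cardinals, and asked whether $\DSS(\aleph_3)$ is consistent with $\CH$ (see \cite[Question 6.1]{Jakob}). We first show that the obstruction does not depend on the method:

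\begin{mysenx}\label{Thm1}
Let $\mu$ be a regular uncountable cardinal.
\begin{enumerate}
\item Each of $\DSS(\mu^+)$ and $\ISNIC^+(\mu^+)$ implies $\mu^{\aleph_0}>\mu$.
\item If $\mu\geq\aleph_2$, then $\DSS(\mu^+)$ implies $\ISNIC^+(\mu^+)$, and there is no disjoint club sequence on $\mu^+$.
\end{enumerate}
\end{mysenx}

Thus $\DSS(\aleph_{n+2})$ implies $2^{\aleph_0}\geq\aleph_{n+2}$, and $\DSS((2^{\aleph_0})^{++})$ is always false. The most one can ask for is the following statement:
\begin{itemize}
\item[$(*)$] For every regular uncountable $\mu$, the assertions $\DSS(\mu^+)$, $\ISNIC^+(\mu^+)$ and $\mu^{\aleph_0}>\mu$ are equivalent.
\end{itemize}
Under $\GCH$ all three assertions fail everywhere, so the problem is to obtain $(*)$ while countable powers are large. We can do this with an arbitrarily large continuum:

\begin{mysenx}\label{Thm2}
Assume $\GCH$ and let $\Gamma$ be a nonempty set of Mahlo cardinals with supremum $\Lambda$. There is a forcing extension in which $(*)$ holds, the members of $\Gamma$ remain cardinals, and $2^{\aleph_0}$ is $\Lambda$ if $\cf(\Lambda)>\omega$ and $\Lambda^+$ otherwise. In particular, $\DSS(\mu^+)$ and $\ISNIC^+(\mu^+)$ hold for every regular uncountable $\mu<2^{\aleph_0}$.
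\end{mysenx}

If $\Gamma$ has order type $\omega$, we recover both main theorems of \cite{Jakob}. Order type $\omega_1$ gives $\DSS(\aleph_{\xi+2})$ for all $\xi<\omega_1$. If $\Lambda$ is an inaccessible limit of $\Gamma$, the continuum becomes weakly inaccessible. The Mahlo cardinals are needed: $\DSS(\mu^+)$ refutes $\square_\mu$ by \cite[Corollary 3.7]{Krueger}, so it implies that $\mu^+$ is Mahlo in $L$ (see \cite{Jensen}).

Above the continuum, Theorem \ref{Thm1} leaves room for $\DSS$ only where the singular cardinal hypothesis fails. The restriction is sharp there as well, and no reals have to be added:

\begin{mysenx}\label{Thm3}
Assume $\GCH$. Let $\kappa$ be supercompact and let $\Gamma$ be a nonempty set of Mahlo cardinals above $\kappa$ with supremum $\Lambda$.
\begin{enumerate}
\item There is a forcing extension satisfying $\CH$ and $(*)$ in which $\kappa$ is a strong limit of cofinality $\omega$, the members of $\Gamma$ remain cardinals and $\kappa^{\aleph_0}\geq\Lambda$.
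\item If $|\Gamma|=k<\omega$, there is a forcing extension satisfying $\CH$ and $(*)$ in which $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}=\aleph_{\omega+k+1}$. In particular, $\DSS(\aleph_{\omega+2})$ holds there.
\end{enumerate}
\end{mysenx}

Lastly, although $\DSS$ cannot hold everywhere, it can hold unboundedly often:

\begin{mysenx}\label{Thm4}
If there is an inaccessible limit of indestructibly supercompact cardinals, then it is consistent that $\DSS(\mu^+)$ holds for a proper class of regular $\mu$.
\end{mysenx}

See \cite{Apter} for making many supercompact cardinals indestructible at once. We do not claim that the hypotheses of Theorems \ref{Thm3} and \ref{Thm4} are optimal.

Our posets are variants of Mitchell forcing (see \cite{Mitchell}). The placement of the collapses follows Krueger and Levine, and long products of Mitchell forcings appear in \cite{Unger} and \cite{Jakob}. Computing the collapses in Prikry extensions is an idea of Cummings and Foreman (see \cite{CF}). Instead of analyzing quotients, we prove stationarity by mixing a tree of conditions along a new $\omega$-sequence. This argument is not affected by limit stages, and it does not require the new sequence to be a real.

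In Section 2 we fix notation, and in Section 3 we prove Theorem \ref{Thm1}. Section 4 contains a general criterion for forcing $\DSS$, which Section 5 applies to Mitchell forcing. The three consistency results are proved in Section 6.

\section{Preliminaries}

We use \cite{Jech} and \cite{Cummings} as general references, and $p\leq q$ means that $p$ is the stronger condition. Stationarity in $[X]^{<\mu}$ is meant in the sense of Jech. A \emph{filtration} of a set $X$ of regular size $\mu$ is an increasing continuous $\mu$-sequence in $[X]^{<\mu}$ with union $X$. Its range is club in $[X]^{<\mu}$.

\begin{mydef}
Let $\mu$ be regular and uncountable. A \emph{disjoint stationary sequence} (resp.\ \emph{disjoint club sequence}) on $\mu^+$ is a sequence $(\cS_\alpha)_{\alpha\in S}$ of pairwise disjoint sets such that $S\subseteq\mu^+\cap\cof(\mu)$ is stationary and each $\cS_\alpha$ is stationary (resp.\ club) in $[\alpha]^{<\mu}$.
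\end{mydef}

\begin{mydef}\label{DefInt}
A set $N$ of regular uncountable size $\mu$ is \emph{internally unbounded}, \emph{internally stationary} or \emph{internally club} if $N\cap[N]^{<\mu}$ is unbounded, is stationary or contains a club in $[N]^{<\mu}$, respectively.

Following \cite{Jakob}, $\ISNIC^+(\mu^+)$ states that for every regular $\Theta\geq\mu^+$, stationarily many $N\in[H(\Theta)]^\mu$ are internally stationary and contain no club in $[N\cap\mu^+]^{<\mu}$ as a subset.
\end{mydef}

An elementary submodel as in $\ISNIC^+(\mu^+)$ is not internally club, since a club in $[N]^{<\mu}$ restricts to a set containing a club in $[N\cap\mu^+]^{<\mu}$.

\begin{myfact}\label{Easton}
Let $\mu$ be regular and uncountable, let $\dP$ be $\mu$-cc and let $\dQ$ be ${<}\,\mu$-closed.
\begin{enumerate}
\item (Easton's lemma) $\dP$ is $\mu$-cc after forcing with $\dQ$, and every ${<}\,\mu$-sequence of ordinals added by $\dP\times\dQ$ is added by $\dP$.
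\item $\dQ$ preserves stationary subsets of $\mu$. $\dP$ preserves stationary subsets of $[X]^{<\mu}$ and of regular cardinals $\geq\mu$. In particular, $\dP$ preserves $\DSS(\mu^+)$.
\end{enumerate}
\end{myfact}

\begin{myfact}[Laver, \cite{Laver}]\label{LaverFact}
Let $\kappa$ be supercompact. There is $\ell\colon\kappa\to V_\kappa$ such that for all $\lambda\geq\kappa$ and $x\in H(\lambda^+)$, some $\lambda$-supercompactness embedding $j$ with critical point $\kappa$ satisfies $j(\ell)(\kappa)=x$. Moreover, a countably closed forcing of size $\kappa$ makes the supercompactness of $\kappa$ indestructible by ${<}\,\kappa$-directed closed forcing.
\end{myfact}

By a \emph{projection} $\pi\colon\dP\to\dM$ we mean an order-preserving map with dense range such that whenever $m\leq\pi(p)$, there is $p'\leq p$ with $\pi(p')\leq m$. In this situation every extension by $\dM$ is contained in an extension by $\dP$, and we regard $\dM$-names as $\dP$-names. A condition $p$ forces a statement about the induced extension by $\dM$ if and only if $\pi(p)$ forces it.

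\section{Restrictions in $\ZFC$}

Fix a regular uncountable $\mu$ and a sequence $e$ of surjections $e_\beta\colon\mu\to\beta$ for $0<\beta<\mu^+$.

\begin{mydef}
A nonempty set $x\in[\mu^+]^{<\mu}$ is \emph{tame} if
\begin{enumerate}
\item $x\cap\mu$ is an ordinal and $x\cap\beta=e_\beta[x\cap\mu]$ for all nonzero $\beta\in x$,
\item $x$ has no largest element, and if $\cf(\sup x)>\omega$, then $x$ contains a club in $\sup x$.
\end{enumerate}
\end{mydef}

The counting in the next lemma is familiar from work on the size of club sets (see \cite{Baumgartner}).

\begin{mylem}\label{Tame}
\begin{enumerate}
\item Every $\alpha\in\mu^+\cap\cof(\mu)$ has a filtration $(x_i)_{i<\mu}$ such that for all limit $i$, $x_i$ is tame and $\cf(\sup x_i)=\cf(i)$.
\item Let $\gamma<\mu^+$. The number of tame sets with supremum $\gamma$ is at most $\mu$ if $\cf(\gamma)>\omega$, and at most $\mu^{\aleph_0}$ otherwise.
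\end{enumerate}
\end{mylem}

\begin{proof}
The sets satisfying the first clause of tameness form a club in $[\alpha]^{<\mu}$. Choose a filtration inside this club such that $x_{i+1}$ contains $\sup x_i$ and $(\sup x_i)+1$. For limit $i$, the set $\{\sup x_k\mid k<i\}$ is contained in $x_i$ and is club in $\sup x_i$. This proves (1).

If $x$ is tame and $c\subseteq x\smallsetminus\{0\}$ is cofinal in $x$, then $x=\bigcup_{\beta\in c}e_\beta[x\cap\mu]$. So $x$ is determined by the ordinal $x\cap\mu$ and any cofinal subset. This gives the bound for $\cf(\gamma)=\omega$. If $\cf(\gamma)>\omega$, any two tame sets with supremum $\gamma$ share a cofinal subset, so $x\cap\mu$ alone determines $x$.
\end{proof}

\begin{mylem}\label{Transfer}
Let $(\cS_\alpha)_{\alpha\in S}$ be a disjoint stationary sequence on $\mu^+$. Suppose that $\cA\subseteq[\mu^+]^{<\mu}$ satisfies $|\cA\cap\mathcal{P}(\beta)|\leq\mu$ for all $\beta<\mu^+$, and that $\cA\cap[\alpha]^{<\mu}$ is stationary in $[\alpha]^{<\mu}$ for all $\alpha\in S$. Then $\ISNIC^+(\mu^+)$ holds.
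\end{mylem}

\begin{proof}
Let $\Theta\geq\mu^+$ be regular and let a club in $[H(\Theta)]^\mu$ be given. Inside this club, build an increasing continuous chain $(N_\xi)_{\xi<\mu^+}$ of elementary submodels of $H(\Theta)$, together with bijections $f_\xi\colon\mu\to N_\xi$, such that
$$\xi\cup(\cA\cap\mathcal{P}(\xi))\cup\{(f_\eta)_{\eta\leq\xi}\}\subseteq N_{\xi+1}.$$
Each set lies in at most one $\cS_\eta$. So for club many $\alpha$, we have $N_\alpha\cap\mu^+=\alpha$ and $N_\alpha\cap\cS_\eta=\emptyset$ for all $\eta\in S\smallsetminus\alpha$. Fix such an $\alpha\in S$ and let $N:=N_\alpha$. As $N$ misses $\cS_\alpha$, it contains no club in $[\alpha]^{<\mu}$.

Let $(x_i)_{i<\mu}$ be a filtration of $\alpha$. The sets $y_i:=\bigcup_{\eta\in x_i}f_\eta[x_i\cap\mu]$ form a filtration of $N$. For stationarily many $i$ we have $x_i\in\cA$. Such an $x_i$ is bounded by some $\xi<\alpha$, so $x_i\in N$. Then $y_i\in N$ as well, because it is definable from $x_i$ and $(f_\eta)_{\eta\leq\xi}$. Hence $N$ is internally stationary.
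\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $(\cS_\alpha)_{\alpha\in S}$ be a disjoint stationary sequence. By Lemma \ref{Tame} (1) we can pick tame sets $x_\alpha\in\cS_\alpha$, and these are pairwise distinct. Since $\sup x_\alpha<\alpha$, Fodor's lemma yields $\mu^+$ many $x_\alpha$ with the same supremum $\gamma$. By Lemma \ref{Tame} (2), $\cf(\gamma)=\omega$ and $\mu^{\aleph_0}>\mu$. If $\mu\geq\aleph_2$ and each $\cS_\alpha$ were club, we could have picked $x_\alpha$ with $\cf(\sup x_\alpha)=\omega_1$, a contradiction. If $\mu\geq\aleph_2$, we can also apply Lemma \ref{Transfer} to the family of tame sets whose supremum has uncountable cofinality, and so $\ISNIC^+(\mu^+)$ holds.

It remains to refute $\ISNIC^+(\mu^+)$ when $\mu^{\aleph_0}=\mu$. Let $N\prec H(\mu^{++})$ be internally stationary of size $\mu$ with $\mu\cup\{e\}\subseteq N$. Then $\alpha:=N\cap\mu^+$ is an ordinal. It has cofinality $\mu$, since every $x\in[\alpha]^{<\mu}$ is covered by some $y\in N$ of size ${<}\,\mu$, and $\sup(y\cap\mu^+)\in N$. For $\gamma<\alpha$, the collection of tame sets with supremum $\gamma$ is an element of $N$ of size at most $\mu$, and hence a subset of $N$. By Lemma \ref{Tame} (1), $N$ contains a club in $[\alpha]^{<\mu}$.
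\end{proof}

Internal unboundedness and internal stationarity have been separated only for models of size $\aleph_1$ (see the introduction of \cite{JakobCascading}). We will not need the next result, but it shows that the interval results have no analogue for this pair. The proof adapts the first strong covering argument in \cite{Shelah}.

\begin{mypro}\label{IUIS}
Let $\mu=\nu^+$, where $\nu$ is regular and uncountable, and let $\Theta>\mu$ be regular. Every internally unbounded $N\prec H(\Theta)$ with $|N|=\mu\subseteq N$ is internally stationary.
\end{mypro}

\begin{proof}
Let $D\subseteq[N]^{<\mu}$ be club and write $y^\sharp:=\bigcup\{z\in y\mid |z|<\mu\}$. For $k<\nu$ choose $y_k\in N\cap[N]^{<\mu}$ and $d_k\in D$ such that $y_k\subseteq d_k$ and $d_l\cup\{y_l\}\cup y_l^\sharp\subseteq y_k$ for all $l<k$. Let $x:=\bigcup_{k<\nu}y_k$. Cover $\{y_k\mid k<\nu\}$ by a set $Y\in N$ of size $\nu$, and let $(Y_j)_{j<\nu}\in N$ be a filtration of $Y$. Each $Y_j\cap x$ equals $Y_j\cap y_k$ for some $k$, so it lies in $N$. Take a limit $j<\nu$ with $\{y_k\mid k<j\}\subseteq Y_j\cap x\subseteq\bigcup_{k<j}y_k$. Then $(Y_j\cap x)^\sharp=\bigcup_{k<j}y_k=\bigcup_{k<j}d_k$ lies in $N\cap D$.
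\end{proof}

\section{A Criterion for Disjoint Stationary Sequences}

\subsection{Splitting Systems}

Let $\nu$ be an infinite cardinal and let $\mu<\alpha$ be regular cardinals above $\nu$.

\begin{mydef}
A \emph{splitting system in $\alpha$} is a family $\vec x=(x_s)_{s\in\nu^{<\omega}}$ in $[\alpha]^{<\mu}$ such that $x_s\subseteq x_t$ for $s\subseteq t$, and
$$x_{s\cat i'}\not\subseteq\bigcup\{x_t\mid t\supseteq s\cat i\}\qquad\text{for all }s\text{ and all }i<i'<\nu.$$
For $b\colon\omega\to\nu$ we write $\vec x(b):=\bigcup_{n\in\omega}x_{b\uhr n}$.
\end{mydef}

The map $b\mapsto\vec x(b)$ is injective in every outer model. The following lemma is a variation on the arguments which show that a new real makes the ground model costationary (see \cite{GitikNonsplit}, \cite{Velickovic} and \cite[Theorem 7.1]{Krueger}). Dobrinen (see \cite{Dobrinen}) proved such a result for new $\omega$-sequences using squares.

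\begin{mylem}\label{Splitting}
Let $(x(\sigma))_{\sigma\in\alpha^{<\omega}}$ be a family in $[\alpha]^{<\mu}$ with $x(\sigma)\cup\{\xi\}\subseteq x(\sigma\cat\xi)$ for all $\sigma$ and $\xi$. There are $\sigma_s\in\alpha^{<\omega}$ for $s\in\nu^{<\omega}$ such that each $\sigma_{s\cat i}$ extends $\sigma_s$ by one entry and $(x(\sigma_s))_{s\in\nu^{<\omega}}$ is a splitting system.
\end{mylem}

\begin{proof}
For $Z\subseteq\alpha$ we define a partial rank function. A node $\sigma$ has $Z$-rank $0$ if $x(\sigma)$ meets $Z$. It has $Z$-rank at most $\varepsilon$ if $\sigma\cat\xi$ has $Z$-rank ${<}\,\varepsilon$ for all sufficiently large $\xi<\alpha$. Call $\sigma$ \emph{$Z$-free} if it has no $Z$-rank. In that case $x(\sigma)\cap Z=\emptyset$, and $\sigma\cat\xi$ is $Z$-free for unboundedly many $\xi$. Every node is $\emptyset$-free.

We claim that for $Z$-free $\sigma$ there is $\beta(\sigma,Z)<\alpha$ such that $\sigma$ is $(Z\cup Y)$-free for every bounded $Y\subseteq\alpha\smallsetminus\beta(\sigma,Z)$. Otherwise there are pairwise disjoint sets $Y_\eta$, $\eta<\mu$, such that $\sigma$ has a $(Z\cup Y_\eta)$-rank for every $\eta$. Since $\alpha>\mu$ is regular, we can build a branch $\sigma=\tau_0\subseteq\tau_1\subseteq\dots$ of $Z$-free nodes along which each of these $\mu$ ranks decreases until it reaches $0$. The set $\bigcup_nx(\tau_n)$ then misses $Z$ and meets every $Y_\eta$. This is impossible, as it has size ${<}\,\mu$.

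We now define $\sigma_s$ and $Z_s$ such that $\sigma_s$ is $Z_s$-free, starting from $\sigma_\emptyset=Z_\emptyset=\emptyset$. Given $s$, choose ordinals $\xi_i$, $i<\nu$, recursively such that $\sigma_s\cat\xi_i$ is $Z_s$-free and $\xi_{i'}\geq\beta(\sigma_s\cat\xi_i,Z_s)$ for $i<i'$. Let $\sigma_{s\cat i}:=\sigma_s\cat\xi_i$ and $Z_{s\cat i}:=Z_s\cup\{\xi_{i'}\mid i<i'<\nu\}$. For $i<i'$, the ordinal $\xi_{i'}$ lies in $x(\sigma_{s\cat i'})$. For every $t\supseteq s\cat i$ it lies in $Z_t$, and so not in $x(\sigma_t)$.
\end{proof}

\subsection{The Term Forcing}\label{SecTerm}

Fix an infinite cardinal $\nu$ and a nonempty set $\Gamma$ of Mahlo cardinals above $\nu$ with supremum $\Lambda$. Let $K$ consist of those $\mu<\Lambda$ which are equal to $\nu^+$, members of $\Gamma$, regular limit points of $\Gamma$, or successors of singular limit points of $\Gamma$. For $\mu\in K$, let $\mu^*$ be the least member of $\Gamma$ above $\mu$, and let $I_\mu$ be the set of inaccessible cardinals in $(\mu,\mu^*)$. These intervals are pairwise disjoint. Every member of $\Gamma$ is either a limit point of $\Gamma$ or of the form $\mu^*$. Let $I:=\bigcup_{\mu\in K}I_\mu$.

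Suppose that for all $\mu\in K$ and $\alpha\in I_\mu$ we are given a ${<}\,\mu$-closed poset $\dT_\alpha$ of size at most $2^\alpha$ with a largest element. Let $\dT$ consist of those $q\in\prod_{\alpha\in I}\dT_\alpha$ which, for each $\mu\in K$, are nontrivial at fewer than $\mu$ coordinates in $I_\mu$. Then $\dT\cong\dT\uhr\alpha\times\dT\uhr[\alpha,\Lambda)$ for all $\alpha$. For $\mu\in K$, the poset $\dT\uhr[\mu,\Lambda)$ is ${<}\,\mu$-closed. In particular, $\dT$ is ${<}\,\nu^+$-closed.

We say that an extension has \emph{$\lambda$-covering} if the range of each of its functions from an ordinal below $\lambda$ into $V$ is contained in some $y\in V$ with $|y|^V<\lambda$.

\begin{mylem}\label{TermLemma}
\begin{enumerate}
\item If $\mu\in K$ and $\alpha\in I_\mu\cup\{\mu^*\}$, then $\dT\uhr\alpha$ is $\alpha$-cc.
\item If $\mu\in K$, then $\dT$ preserves the stationarity of $I_\mu$ in $\mu^*$.
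\item $\dT$ forces $\lambda$-covering for every regular $\lambda\in K\cup\{\Lambda\}$.
\end{enumerate}
\end{mylem}

\begin{proof}
The poset $\dT\uhr\mu$ has size at most $2^\mu<\alpha$, and $\dT\uhr[\mu,\alpha)$ is a product with ${<}\,\mu$-support of posets of size ${<}\,\alpha$. As $\alpha$ is inaccessible, (1) follows from the $\Delta$-system lemma. So $\dT$ is the product of a $\mu^*$-cc poset and a ${<}\,\mu^*$-closed poset. By Fact \ref{Easton}, this gives (2), and also (3) for $\lambda=\mu^*$.

For $\lambda=\nu^+$, (3) follows from closure. Every limit point of $\Gamma$ is a limit of cardinals of the form $\mu^*$, which settles the regular limit points. Finally, let $\lambda=\sigma^+$ for a singular limit point $\sigma$, and let $f\colon\sigma\to V$ be in the extension. Fix a cofinal sequence $(\sigma_i)_{i<\cf(\sigma)}\in V$. By the previous cases, each $f[\sigma_i]$ is covered by some $y_i\in V$ of size ${<}\,\sigma$, and $\{y_i\mid i<\cf(\sigma)\}$ is covered by some $Y\in V$ of size ${<}\,\sigma$. The set $\bigcup\{y\in Y\mid|y|^V<\sigma\}$ covers the range of $f$.
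\end{proof}

\subsection{The Criterion}

In the next definition, $\dot R$ should be thought of as the set of terms which the generic filter obeys.

\begin{mydef}
A poset $\dM$ is \emph{Mitchell-like over $\dT$} if there are an $\dM$-name $\dot R$ for an upward closed subset of $\dT$ and $\dM$-names $\dot r_\alpha$, $\alpha\in I$, for pairwise distinct functions from $\omega$ to $\nu$ such that:
\begin{enumerate}
\item[(M1)] For some $\dT$-name $\dot\dP$ for a $\nu^+$-cc poset, there is a projection $\pi$ from a dense subset of $\dT*\dot\dP$ to $\dM$. Moreover, whenever $m\Vdash q\in\dot R$, there is $(q',\dot p)\in\dom(\pi)$ with $q'\leq q$ and $\pi(q',\dot p)\leq m$.
\item[(M2)] For $\mu\in K$ and $\alpha\in I_\mu$, $\dM$ forces $|\alpha|\leq\mu$.
\item[(M3)] For densely many $m\in\dM$ there is $q\in\dT$ with the following property. Suppose that $\alpha\in I$ and $(q_s)_{s\in\nu^{<\omega}}$ is a family of conditions below $q$ with $q_t\leq q_s$ and $q_t\uhr\alpha=q_s\uhr\alpha$ whenever $s\subseteq t$. Then some $m'\leq m$ forces $q_{\dot r_\alpha\uhr n}\in\dot R$ for all $n\in\omega$.
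\end{enumerate}
\end{mydef}

\begin{mysen}\label{Criterion}
Let $\dM$ be Mitchell-like over $\dT$ and let $G$ be $\dM$-generic. In $V[G]$, $\Lambda$ is a cardinal and is regular if it was regular in $V$, and the regular cardinals in $(\nu,\Lambda)$ are exactly the members of $K$. For each $\mu\in K$, we have $\mu^+=\mu^*$, and $\DSS(\mu^+)$ and $\ISNIC^+(\mu^+)$ hold.
\end{mysen}

\begin{proof}
By (M1), $V[G]$ is contained in a $\nu^+$-cc extension of an extension by $\dT$. So the stationarity and covering in Lemma \ref{TermLemma} hold in $V[G]$, and all regular members of $K\cup\{\Lambda\}$ remain regular. By (M2), $\mu^+=\mu^*$ for $\mu\in K$. Every ordinal in $[\nu^+,\Lambda)$ lies in some $[\mu,\mu^*)$ or in $[\sigma,(\sigma^+)^V)$ for a singular limit point $\sigma$ of $\Gamma$. This proves the assertions about cardinals.

Fix $\mu\in K$. By $\mu$-covering and (M2), every $\alpha\in I_\mu$ has cofinality $\mu$ in $V[G]$. For these $\alpha$, define in $V[G]$
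$$\cS_\alpha:=\{\vec x(r_\alpha)\mid\vec x\in V\text{ is a splitting system in }\alpha\},$$
where splitting systems are computed in $V$ with respect to $\nu$ and $\mu$.

\begin{myclaim}\label{ClaimCover}
Let $\alpha\in I_\mu$ and let $\dot x$ be an $\dM$-name for an element of $[\alpha]^{<\mu}$. For densely many $q\in\dT$ there is $y\in[\alpha]^{<\mu}$ such that $\dM$ forces ``if $q\in\dot R$, then $\dot x\subseteq y$''.
\end{myclaim}

\begin{proof}
By the chain condition of $\dot\dP$ and by $\mu$-covering, for densely many $q$ there is $y\in[\alpha]^{<\mu}\cap V$ such that $(q,1)$ forces $\dot x\subseteq y$ in $\dT*\dot\dP$. If some $m$ forced $q\in\dot R$ and $\dot x\not\subseteq y$, then (M1) would give an extension of $(q,1)$ forcing $\dot x\not\subseteq y$.
\end{proof}

\begin{myclaim}\label{ClaimStat}
For $\alpha\in I_\mu$, both $\cS_\alpha$ and $[\alpha]^{<\mu}\cap V$ are stationary in $[\alpha]^{<\mu}$ in $V[G]$.
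\end{myclaim}

\begin{proof}
Let $\dot C$ name a club in $[\alpha]^{<\mu}$, and let $\dot f$ name a function with $x\subseteq\dot f(x)\in\dot C$ for all $x\in[\alpha]^{<\mu}$. Let $m$ and $q$ be as in (M3). Let $H$ be $\dT\uhr\alpha$-generic over $V$ with $q\uhr\alpha\in H$. By Lemma \ref{TermLemma}, $\mu$ and $\alpha$ are regular in $V[H]$.

In $V[H]$, we define $l(\sigma)\in H$, $w(\sigma)\in\dT\uhr[\alpha,\Lambda)$ and $x(\sigma)\in([\alpha]^{<\mu})^V$ by recursion on $\sigma\in\alpha^{<\omega}$. We start with $l(\emptyset)\cup w(\emptyset)=q$ and $x(\emptyset)=\emptyset$. For $\tau=\sigma\cat\xi$, Claim \ref{ClaimCover} and the genericity of $H$ let us choose $l(\tau)\in H$, $w(\tau)\leq w(\sigma)$ and $x(\tau)\supseteq x(\sigma)\cup\{\xi\}$ such that, in $V$,
$$\Vdash_{\dM}\text{``if }l(\tau)\cup w(\tau)\in\dot R\text{, then }\dot f(x(\sigma))\subseteq x(\tau)\text{''}.$$
Apply Lemma \ref{Splitting} in $V[H]$ to obtain $(\sigma_s)_{s\in\nu^{<\omega}}$. Since $\dT\uhr\alpha$ is ${<}\,\nu^+$-closed, the family $(l(\sigma_s),w(\sigma_s),x(\sigma_s))_{s\in\nu^{<\omega}}$ lies in $V$, and the $l(\sigma_s)$ have a common lower bound $l\in H$.

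Back in $V$, let $q_s:=l\cup w(\sigma_s)$ and $x_s:=x(\sigma_s)$. By (M3), some $m'\leq m$ forces $q_{\dot r_\alpha\uhr n}\in\dot R$ for all $n$. As $\dot R$ is upward closed, $m'$ forces
$$x_{\dot r_\alpha\uhr n}\subseteq\dot f(x_{\dot r_\alpha\uhr n})\subseteq x_{\dot r_\alpha\uhr(n+1)}\qquad\text{for all }n.$$
So $\vec x(\dot r_\alpha)$ is forced to be the union of an increasing sequence from $\dot C$, and thus to lie in $\dot C\cap\dot\cS_\alpha$.

For the second set, repeat the argument with $\sigma_s$ replaced by the sequence of $|s|$ zeros. Then $\bigcup_nx_{b\uhr n}$ does not depend on $b$ and lies in $V$.
\end{proof}

It remains to make the $\cS_\alpha$ disjoint. Work in $V[G]$. For $\beta<\mu^+$, let $Z_\beta$ be the set of $\alpha\in I_\mu$ such that $\vec x(r_\alpha)=\vec y(r_\eta)$ for some $\eta\in I_\mu\cap\beta$ and some splitting systems $\vec x,\vec y\in V$ whose members are subsets of $\beta$. There are at most $\mu$ such triples $(\eta,\vec x,\vec y)$, because $\mu^+$ is inaccessible in $V$. Each triple yields at most one $\alpha$, because $b\mapsto\vec x(b)$ is injective and the $r_\alpha$ are distinct. So $|Z_\beta|\leq\mu$, and
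$$S:=\{\alpha\in I_\mu\mid Z_\beta\subseteq\alpha\text{ for all }\beta<\alpha\}$$
is stationary. Let $\eta<\alpha$ be in $S$. Since $\alpha$ is regular in $V$, every splitting system in $\alpha$ from $V$ is bounded below $\alpha$. Hence $\cS_\eta\cap\cS_\alpha\neq\emptyset$ would imply $\alpha\in Z_\beta$ for some $\beta<\alpha$, which is false. So $(\cS_\alpha)_{\alpha\in S}$ witnesses $\DSS(\mu^+)$. By Claim \ref{ClaimStat}, Lemma \ref{Transfer} applies to $\cA:=[\mu^+]^{<\mu}\cap V$ and gives $\ISNIC^+(\mu^+)$.
\end{proof}

\section{The Mitchell Forcing}

We keep the notation of Subsection \ref{SecTerm}. Let $\dP$ be any $\nu^+$-cc poset which forces $\nu^{\aleph_0}\geq\Lambda$, and fix $\dP$-names $\dot r_\alpha$, $\alpha\in I$, for pairwise distinct functions from $\omega$ to $\nu$. Let $\dB_\alpha$ be the complete subalgebra of the completion of $\dP$ generated by the Boolean values of the statements $\dot r_\beta(n)=i$ for $\beta\in I\cap(\alpha+1)$. By the chain condition, $|\dB_\alpha|\leq\alpha^\nu=\alpha$.

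For $\alpha\in I_\mu$, let $\dT_\alpha$ be the set of $\dB_\alpha$-names for conditions in $\Coll(\mu,\alpha)$, ordered by forced extension. We identify names which are forced to be equal. This poset is ${<}\,\mu$-closed and has size at most $2^\alpha$, so we can form $\dT$.

\begin{mydef}
$\dM(\dP,\Gamma)$ consists of all pairs $(p,q)\in\dP\times\dT$. We let $(p',q')\leq(p,q)$ if $p'\leq p$ and $p'\Vdash q'(\alpha)\supseteq q(\alpha)$ for all $\alpha\in I$.
\end{mydef}

\begin{mylem}\label{MLemma}
$\dM(\dP,\Gamma)$ is Mitchell-like over $\dT$. Every extension by it contains an extension by $\dP$ with the same $\nu$-sequences of ordinals.
\end{mylem}

\begin{proof}
Write $\dM:=\dM(\dP,\Gamma)$. For $q,q'\in\dT$, let $(q'\wedge q)(\alpha)$ name $q'(\alpha)$ if this extends $q(\alpha)$, and $q(\alpha)$ otherwise. Then $q'\wedge q\leq q$ in $\dT$. If $(p',q')\leq(p,q)$ in $\dM$, then also $(p',q'\wedge q)\leq(p',q')$ in $\dM$. So $(q,p)\mapsto(p,q)$ is a projection from $\dT\times\dP$ to $\dM$. By Easton's lemma, $\dP$ is $\nu^+$-cc after forcing with $\dT$, and the assertion about $\nu$-sequences holds.

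Let $\dot R$ name the set of $q$ with $(1,q)\in\dot G$. A condition forcing $q\in\dot R$ has an extension below $(1,q)$, so the projection property gives (M1). For (M2), the evaluations of $q(\alpha)$ for $q\in R$ cohere to a function from a subset of $\mu$ into $\alpha$, which is onto by density.

For (M3), let $m=(p,q)$, and let $\alpha$ and $(q_s)_{s\in\nu^{<\omega}}$ be given. Define $q^*$ by $q^*\uhr\alpha:=q_\emptyset\uhr\alpha$ and, for $\beta\geq\alpha$, by letting $q^*(\beta)$ name $\bigcup_nq_{\dot r_\alpha\uhr n}(\beta)$. This is a $\dB_\beta$-name for a condition, because $\dot r_\alpha$ is a $\dB_\beta$-name. The support of $q^*$ is contained in a union of $\nu$ supports, so $q^*\in\dT$. If $p'\leq p$ forces $\dot r_\alpha\uhr n=s$, then $(p',q^*)\leq(1,q_s)$. Hence $m':=(p,q^*)$ is as required.
\end{proof}

\section{Proving the Main Theorems}

\subsection{Long Intervals}

\begin{proof}[Proof of Theorem \ref{Thm2}]
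Let $\nu:=\omega$ and $\dP:=\Add(\omega,\Lambda)$, and force with $\dM(\dP,\Gamma)$. By Lemma \ref{MLemma} and Theorem \ref{Criterion}, $\DSS(\mu^+)$, $\ISNIC^+(\mu^+)$ and $\mu^{\aleph_0}>\mu$ hold for all regular uncountable $\mu<\Lambda$. All countable sequences of ordinals are added by $\dP$. Counting nice names under $\GCH$, we see that $\mu^{\aleph_0}=\mu$ for all regular $\mu\geq\Lambda$ and, with K\"onig's theorem, that the continuum has the stated value. For these $\mu$, both principles fail by Theorem \ref{Thm1}.
\end{proof}

For Theorem \ref{Thm3}, we first make $\kappa$ indestructible as in Fact \ref{LaverFact}, and call the resulting model $V$. The members of $\Gamma$ are still Mahlo and $\GCH$ holds from $\kappa$ on. As no countable sequences were added, $\mu^{\aleph_0}=\mu$ for every regular uncountable $\mu$.

\begin{proof}[Proof of Theorem \ref{Thm3} (1)]
Let $\nu:=\kappa$, and let $\dP$ be $\Add(\kappa,\Lambda)$ followed by Prikry forcing with a normal measure on $\kappa$. Then $\dP$ is $\kappa^+$-cc, adds no bounded subsets of $\kappa$ and forces $\kappa^{\aleph_0}=2^\kappa\geq\Lambda$. After forcing with $\dM(\dP,\Gamma)$, all three assertions in $(*)$ hold for regular $\mu\in(\kappa,\Lambda)$. For regular uncountable $\mu<\kappa$ we still have $\mu^{\aleph_0}=\mu$, and in particular $\CH$ holds. The same equation holds for regular $\mu\geq\Lambda$, since $\dP$ has a dense subset of size at most $(\mu^\kappa)^V=\mu$. Now apply Theorem \ref{Thm1}.
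\end{proof}

\subsection{A Proper Class}

We take a product of the posets just used, with supports as in Magidor's iteration of Prikry forcing (see \cite{MagidorIdentity}).

\begin{proof}[Proof of Theorem \ref{Thm4}]
Let $\Omega$ be inaccessible and let $\Delta\subseteq\Omega$ be an unbounded set of indestructibly supercompact cardinals which contains none of its limit points. For $\kappa\in\Delta$, let $\Lambda_\kappa$ be the least Mahlo cardinal above $\kappa$. Let $\dM_\kappa:=\dM(\dP,\{\Lambda_\kappa\})$, where $\dP$ is $\Add(\kappa,\Lambda_\kappa)$ followed by Prikry forcing. This poset forces $\DSS(\kappa^{++})$ and is smaller than the next member of $\Delta$.

We write conditions in $\dM_\kappa$ as $(a,s,\dot X,q)$, where $a$ is a Cohen condition, $s$ is a stem and $\dot X$ names a set of measure one. An extension $(a',s',\dot X',q')$ is \emph{direct}, written $\leq^*$, if $s'=s$ and $q'\leq q$ in $\dT$. The order $\leq^*$ is ${<}\,\kappa$-closed. Every statement is decided by a direct extension of any given condition. Indeed, $\dT$ adds no $\kappa$-sequences to the Cohen extension, so we can apply the Prikry lemma after forcing with $\dT\times\Add(\kappa,\Lambda_\kappa)$ and then use the projection from $\dT\times\dP$.

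Let $\dN$ consist of all $p\in\prod_{\kappa\in\Delta}\dM_\kappa$ with only finitely many nonempty stems. We let $p'\leq p$ if $p'$ extends $p$ at every coordinate, directly at all but finitely many. We let $p'\leq^*p$ if the extension is direct at every coordinate. For $\kappa\in\Delta$, we have $\dN\cong\dN\uhr\kappa\times\dN\uhr[\kappa,\Omega)$. The first factor has size ${<}\,\kappa$, and $\leq^*$ is ${<}\,\kappa$-closed on the second.

Let $D$ be either the set of conditions forcing a given statement, or the set of conditions forcing some bound below $\Omega$ on a given name for an element of $\Omega$. We claim that every $p$ has a direct extension which lies in $D$ or has no extension in $D$. We shrink $p$ by recursion on $\kappa\in\Delta$. At stage $\kappa$, first extend the part above $\kappa$ directly to a condition $t$ such that, for all $r\in\dN\uhr\kappa$ and $m\in\dM_\kappa$, if $r\cat m\cat t'\in D$ for some $t'\leq^*t$, then $r\cat m\cat t\in D$. Then extend coordinate $\kappa$ directly to a condition $m^*$ which decides, for every $r$, whether the generic filter meets $D_r:=\{m\mid r\cat m\cat t\in D\}$. Coordinate $\kappa$ is changed at fewer than $\kappa$ stages, so the recursion yields some $p^*\leq^*p$.

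Suppose that $p'\leq p^*$ lies in $D$, and that $\kappa$ is the largest coordinate at which this extension is not direct. Let $r:=p'\uhr\kappa$. Then $p'(\kappa)\in D_r$, so $D_r$ is dense below $m^*$. For both kinds of $D$ it follows that $r\cat m^*\cat t\in D$, since $|\dM_\kappa|<\Omega$. So $r\cat p^*\uhr[\kappa,\Omega)\in D$, and this extension of $p^*$ has fewer non-direct coordinates. By induction, some direct extension of $p^*$ lies in $D$. This proves the claim, and the same proof works for each $\dN\uhr[\kappa,\Omega)$.

By the claim and closure, $\dN\uhr[\kappa,\Omega)$ adds no bounded subsets of $\kappa$ and no cofinal map from an ordinal below $\kappa$ into $\Omega$. Since $|\dN\uhr\kappa|<\kappa$, every bounded subset of $\kappa$ added by $\dN$ is added by $\dN\uhr\kappa$, and $\Omega$ remains inaccessible. For $\kappa\in\Delta$, the product $\dM_\kappa\times\dN\uhr\kappa$ forces $\DSS(\kappa^{++})$ by Fact \ref{Easton}, and the remaining coordinates add no subsets of $\Lambda_\kappa$. So $V_\Omega$ of the extension is the desired model.
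\end{proof}

\subsection{Down to $\aleph_\omega$}

We now prove Theorem \ref{Thm3} (2) by Prikry forcing with interleaved collapses (see \cite{MagidorSCH} and \cite{GitikHandbook}). Two features differ from the usual construction. The functions constraining the collapses depend on the stem, which lets us mix conditions along the Prikry sequence. Also, the guiding generic is used only to analyze the forcing and is not added to the ground model.

Work in the prepared model $V$, with $\Gamma$ finite and $\nu:=\kappa$. Let $\dA:=\Add(\kappa,\Lambda)$. For $\alpha\in I_\mu$, let $\dT_\alpha$ be the set of $\Add(\kappa,\alpha+1)$-names for functions from $[\kappa]^{<\omega}$ to $\Coll(\mu,\alpha)$, ordered by forced pointwise extension. Form $\dT$ as in Subsection \ref{SecTerm}. It is $\Lambda$-cc and has size $\Lambda$. For $q,q'\in\dT$, let $(q'\wedge q)(\alpha)(u)$ be $q'(\alpha)(u)$ if this extends $q(\alpha)(u)$, and $q(\alpha)(u)$ otherwise. Then $q'\wedge q\leq q$ in $\dT$.

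Let $A=(A_\alpha)_{\alpha<\Lambda}$ be $\dA$-generic. For $q\in\dT$ and $u\in[\kappa]^{<\omega}$, let $q[u]$ be the function $\alpha\mapsto q(\alpha)^A(u)$. The set $\dC:=\{q[u]\mid q\in\dT\}$ does not depend on $u$, and we order it by pointwise extension. Note that
\begin{equation}\label{Wedge}
q'[u]\leq q[u]\quad\text{implies}\quad(q'\wedge q)[u]=q'[u].
\end{equation}
In $V[A]$, $\dC$ has size $\Lambda=2^\kappa$. It is ${<}\,\kappa$-closed, since every ${<}\,\kappa$-sequence of terms lies in $V$. It collapses each $\alpha\in I_\mu$ to $\mu$, so it leaves only finitely many cardinals between $\kappa$ and $\Lambda$.

\begin{mylem}\label{Guide}
Let $H$ be $\dT$-generic over $V[A]$ and let $W:=V[H][A]$.
\begin{enumerate}
\item $W$ and $V[A]$ have the same $\kappa$-sequences of elements of $V[A]$.
\item In $W$, any $\kappa$ members of $H$ have a lower bound in $H$.
\item If $O\in V[A]$ is dense in $\dC$ and $u\in[\kappa]^{<\omega}$, then $q[u]\in O$ for some $q\in H$.
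\end{enumerate}
\end{mylem}

\begin{proof}
Part (1) is Easton's lemma. In (2), the chain condition of $\dA$ covers the given conditions by a subset of $H$ of size $\kappa$ in $V[H]$, and $\dT$ is ${<}\,\kappa^+$-closed. For (3), given $q\in\dT$, choose $q'$ with $q[u]\geq q'[u]\in O$. By \eqref{Wedge}, $q'\wedge q$ is an extension of $q$ with $(q'\wedge q)[u]\in O$. Now use genericity over $V[A]$.
\end{proof}

Work in $V[A]$, where $\kappa$ is supercompact. Take $\ell$ as in Fact \ref{LaverFact} and a $\Lambda$-supercompactness embedding $j\colon V[A]\to M$ with $j(\ell)(\kappa)=\dC$. Let $Z$ be the set of inaccessible $\rho<\kappa$ such that $\ell[\rho]\subseteq V_\rho$ and $\dC_\rho:=\ell(\rho)$ is a ${<}\,\rho$-closed poset of size $2^\rho$ which leaves only finitely many cardinals between $\rho$ and $(2^\rho)^{V[A]}$. Then $\kappa\in j(Z)$. For $f\in\prod_{\rho\in Z}\dC_\rho$, write $[f]:=j(f)(\kappa)$. Every element of $\dC$ has this form. To see this, fix surjections $g_\rho\colon\mathcal{P}(\rho)\to\dC_\rho$ and consider the functions $\rho\mapsto g_\rho(Y\cap\rho)$ for $Y\subseteq\kappa$.

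Let $\dE_\rho:=\Coll((2^\rho)^+,{<}\,\kappa)$. There are $\Lambda$ many sequences $D=(D_\rho)_{\rho\in Z}$ of open dense sets $D_\rho\subseteq\dE_\rho$. By the closure of $M$, a single $c^*\in\Coll(\Lambda^+,{<}\,j(\kappa))^M$ lies in $j(D)_\kappa$ for all of them (compare the constraint filters of \cite{FW}). Let $U$ be the set of all $X\subseteq\{(\rho,c)\mid\rho\in Z,\ c\in\dE_\rho\}$ with $(\kappa,c^*)\in j(X)$. This is a $\kappa$-complete ultrafilter containing $\{(\rho,c)\mid c\in D_\rho\}$ for every $D$ as above. It is closed under diagonal intersections: if $X_w\in U$ for $w\in V_\kappa$, then $\{(\rho,c)\mid\forall w\in V_\rho\ (\rho,c)\in X_w\}\in U$.

A \emph{stem} is a finite sequence $s=(\rho_i,c_i,d_i)_{i<n}$ with $\rho_i\in Z$, $c_i\in\dE_{\rho_i}$, $d_i\in\dC_{\rho_i}$ and $s\uhr i\in V_{\rho_i}$. We write $u(s):=\{\rho_i\mid i<n\}$. For stems with $u(s')=u(s)$, we let $s'\leq s$ if $c_i'\leq c_i$ and $d_i'\leq d_i$ for all $i$. For $X\in U$, let $X/s:=\{(\rho,c)\in X\mid s\in V_\rho\}\in U$. Note that $s'\leq s$ implies $X/s'\subseteq X/s$. A family $F=(F_u)_{u\in[\kappa]^{<\omega}}$ in $\prod_{\rho\in Z}\dC_\rho$ \emph{represents} $q\in\dT$ if $[F_u]=q[u]$ for all $u$. We write $u\sqsupseteq v$ if $u$ is equal to or end-extends $v$.

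\begin{mydef}
In $V[A]$, $\dQ$ consists of triples $(s,X,F)$ such that $s$ is a stem, $X=X/s\in U$ and $F$ represents some member of $\dT$. We let $(s',X',F')\leq(s,X,F)$ if
\begin{enumerate}
\item $|s'|\geq|s|$ and $s'\uhr|s|\leq s$,
\item for $|s|\leq i<|s'|$, we have $d_i'\leq F_{u(s'\uhr i)}(\rho_i')$, and $c_i'\leq c$ for some $c$ with $(\rho_i',c)\in X$,
\item $X'\subseteq X$, and $F_u'(\rho)\leq F_u(\rho)$ whenever $u\sqsupseteq u(s')$, $(\rho,c)\in X'$ and $u\subseteq\rho$.
\end{enumerate}
Let $\dM:=\dA*\dot\dQ$. In $W$, let $\dQ_H$ be the suborder of those conditions whose $F$ represents a member of $H$.
\end{mydef}

Clause (3) implies $[F'_u]\leq[F_u]$ for all $u\sqsupseteq u(s')$. Conversely, if $[F_u']\leq[F_u]$ for all $u\sqsupseteq u(s)$, a diagonal intersection gives $X'$ with $(s,X',F')\leq(s,X,F)$.

A generic filter $G$ for $\dQ$ or $\dQ_H$ determines a sequence $(\rho_n)_{n\in\omega}$ cofinal in $\kappa$. Let $G_n$ be the set of restrictions $s\uhr n$ of stems of length at least $n$ occurring in $G$. Below a condition whose stem is longer than $n$, this restriction is a projection to a cone of
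$$\dS_n:=\prod_{i<n}\bigl(\dC_{\rho_i}\times\Coll((2^{\rho_i})^+,{<}\,\rho_{i+1})\bigr).$$
So $G_n$ is $\dS_n$-generic.

\begin{mylem}\label{Prikry}
In $W$, $\dQ_H$ is $\kappa^+$-cc and forces that $\kappa$ is a strong limit cardinal.
\end{mylem}

\begin{proof}
Conditions with the same stem are compatible, which gives the chain condition.

Let $\dot x$ name a subset of some $\tau<\kappa$, and let $p\in\dQ_H$ have a stem $s_0$ of length $n$. We will find an extension of $p$ forcing $\dot x\in W[\dot G_n]$. For $\beta<\tau$, call a stem \emph{$\beta$-positive} if it is the stem of a condition forcing $\beta\in\dot x$. This property passes to stronger stems. By Lemma \ref{Guide} (1), the positivity relation lies in $V[A]$. We make three choices.
\begin{enumerate}
\item[(a)] For each $\beta$ and each $\beta$-positive $s$, choose a condition witnessing this.
\item[(b)] For $\rho\in Z$ above $\tau$, let $D_\rho$ be the set of $c\in\dE_\rho$ such that for all $\beta<\tau$, $s\in V_\rho$ and $d\in\dC_\rho$, if $s\cat(\rho,c',d)$ is $\beta$-positive for some $c'\leq c$, then so is $s\cat(\rho,c,d)$. This set is open dense, being an intersection of $2^\rho$ open dense sets.
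\item[(c)] For each $\beta$ and $s$, choose $(s,X,F)\in\dQ_H$ for which one of the following holds. Either $s\cat(\rho,c,F_{u(s)}(\rho))$ is $\beta$-positive for all $(\rho,c)\in X$, or $s\cat(\rho,c,d)$ is not $\beta$-positive for any $(\rho,c)\in X$ and $d\leq F_{u(s)}(\rho)$.
\end{enumerate}
To see that (c) is possible, let $O$ be the set of $d\in\dC$ such that $s\cat(\kappa,c^*,d)$ lies in the $j$-image of the set of $\beta$-positive stems. Then $O\in V[A]$ is open. By Lemma \ref{Guide} (3), there is $q\in H$ such that $q[u(s)]$ lies in $O$ or has no extension in $O$. Let $F$ represent $q$ and use the definition of $U$.

By Lemma \ref{Guide} (1) and (2) and a diagonal intersection, there are $X^*$ and $F^*$ such that the triples $p_s:=(s,X^*/s,F^*)$ lie in $\dQ_H$ and satisfy the following: $p_{s_0}\leq p$, each $p_s$ extends all conditions with stem $s$ chosen in (a) and (c), and $\rho>\tau$ and $c\in D_\rho$ for all $(\rho,c)\in X^*$. In particular, $p_s\Vdash\beta\in\dot x$ whenever $s$ is $\beta$-positive.

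Suppose that $(\rho,c)\in X^*/s$ and that $s\cat(\rho,c',d)$ is $\beta$-positive, where $c'\leq c$ and $d\leq F^*_{u(s)}(\rho)$. We show that $s$ is $\beta$-positive. By (b), $s\cat(\rho,c,d)$ is $\beta$-positive, so the first alternative in (c) holds. Hence $t=s\cat(\bar\rho,\bar c,F^*_{u(s)}(\bar\rho))$ is $\beta$-positive for every $(\bar\rho,\bar c)\in X^*/s$. Every extension of $p_s$ with a longer stem lies below one of these $p_t$. So $p_s\Vdash\beta\in\dot x$.

Now let $G$ be generic with $p_{s_0}\in G$. If $\beta\in\dot x^G$, some extension of $p_{s_0}$ in $G$ forces this. Applying the previous paragraph repeatedly to its stem, we find a $\beta$-positive stem in $G_n$. Conversely, suppose that $G_n$ contains a $\beta$-positive stem. Then some $p'\leq p_{s_0}$ in $G$ has a stem $s'$ with $s'\uhr n$ $\beta$-positive, and $p'\leq p_{s'\uhr n}$ forces $\beta\in\dot x$. Thus $\dot x^G\in W[G_n]$.

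So every bounded subset of $\kappa$ in $W[G]$ lies in some $W[G_n]$. For $0<m<n$, $\dS_n$ is the product of the $\rho_m$-cc poset $\dS_m$ and a ${<}\,\rho_m$-closed poset. By Easton's lemma, every bounded subset of $\rho_m$ in $W[G]$ lies in $W[G_m]$. As $|\dS_m|<\kappa$ and $\kappa$ is inaccessible in $W$, the lemma follows.
\end{proof}

\begin{mylem}\label{QLike}
$\dM$ is Mitchell-like over $\dT$, with $\dot\dP=\dA*\dot\dQ_H$.
\end{mylem}

\begin{proof}
Say that $(s,X,F)\in\dQ$ \emph{obeys} $q\in\dT$ if $[F_u]\leq q[u]$ for all $u\sqsupseteq u(s)$. This property passes to extensions. Let $\dot R$ name the set of $q$ obeyed by some condition in the generic filter. Let $r_\alpha(n)<\kappa$ be the code of $A_\alpha\cap\rho_n$ under a fixed enumeration in $V$ of the bounded subsets of $\kappa$. The $r_\alpha$ are pairwise distinct.

(M1) By Easton's lemma and Lemma \ref{Prikry}, $\dot\dP$ is forced to be $\kappa^+$-cc. Let $D$ be the set of $(q,a,\dot p)$ such that $(a,\dot p)\in\dM$ and $a$ forces that the last component of $\dot p$ represents $q$. This is a dense subset of $\dT*\dot\dP$. Indeed, given a condition, we first strengthen its first two components so that its $\dQ_H$-part is given by an $\dA$-name and represents a fixed term above the $\dT$-part $q$. We then strengthen the $\dQ_H$-part to represent $q$. The map $\pi(q,a,\dot p):=(a,\dot p)$ is order-preserving on $D$.

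Suppose that $(a,\dot p)\in\dM$ and $a$ forces that $\dot p=(s,X,F)$ obeys $q$. Choose $a'\leq a$ and $q^1\in\dT$ such that $a'$ forces $F$ to represent $q^1$, and let $q':=q^1\wedge q$. By \eqref{Wedge}, $a'$ forces $q'[u]=[F_u]$ for all $u\sqsupseteq u(s)$. Changing $F_u$ for the other $u$, we obtain $\dot p'$ with
$$(q',a',\dot p')\in D,\qquad q'\leq q,\qquad(a',\dot p')\leq(a,\dot p).$$
Taking $q$ trivial shows that $\pi$ has dense range. Every extension of $\pi(q,a_0,\dot p_0)$ obeys $q$, so $\pi$ is a projection. Every condition forcing $q\in\dot R$ has an extension which obeys $q$, so the last clause of (M1) holds too.

(M2) Let $\alpha\in I_\mu$. In the extension, put $g(\varepsilon)=\gamma$ if there is $q\in R$ such that $q(\alpha)^A(u)$ maps $\varepsilon$ to $\gamma$ for all $u$. Any two members of $R$ are obeyed by a single condition, so $g$ is a partial function on $\mu$. Let $(q,a,\dot p)\in D$ and $\gamma<\alpha$. By the $\kappa^+$-cc of $\dA$, some $\varepsilon<\mu$ is forced to lie outside the domain of $q(\alpha)(u)$ for all $u$. Add the pair $(\varepsilon,\gamma)$ to all of these conditions and strengthen $\dot p$ to represent the resulting term. This shows that $g$ is onto $\alpha$.

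(M3) Let $(q,a,\dot p)\in D$ and $m:=(a,\dot p)$, and let $\alpha$ and $(q_t)_{t\in\kappa^{<\omega}}$ be given. For $u\in[\kappa]^{<\omega}$, let $b(u)\in\kappa^{<\omega}$ list the codes of the sets $A_\alpha\cap\rho$ for $\rho\in u$, in increasing order of $\rho$. The function $b$ has an $\Add(\kappa,\alpha+1)$-name. So we can define $q^*\leq q$ in $\dT$ by
$$q^*\uhr\alpha:=q_\emptyset\uhr\alpha,\qquad q^*(\beta)(u):=q_{b(u)}(\beta)(u)\quad\text{for }\beta\geq\alpha.$$
Its support is contained in a union of $\kappa$ supports, and $q^*[u]=q_{b(u)}[u]$ for all $u$. Let $m'\leq m$ be a condition whose last component represents $q^*$. In a generic filter containing $m'$, take an extension $(s,X,F)$ of the $\dQ$-part of $m'$ with $|s|\geq n$. For all $u\sqsupseteq u(s)$ we have $b(u)\supseteq r_\alpha\uhr n$, and therefore
$$[F_u]\leq q^*[u]=q_{b(u)}[u]\leq q_{r_\alpha\uhr n}[u].$$
So $q_{r_\alpha\uhr n}\in R$.
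\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3} (2)]
Force with $\dM$. By Lemma \ref{QLike} and Theorem \ref{Criterion}, $\DSS(\mu^+)$ holds for all $\mu\in K$. The extension is contained in an extension of some $W$ by $\dQ_H$, so $\kappa$ is a strong limit cardinal by Lemma \ref{Prikry}. The filters $G_n$ leave only finitely many cardinals between consecutive Prikry points, so $\kappa=\rho_0^{+\omega}$. Moreover, $K=\{\kappa^{+i}\mid1\leq i\leq k\}$ and $\Lambda=\kappa^{+k+1}$. The poset $\dM$ is $\Lambda$-cc, being a projection of $\dT*\dot\dP$, and it has a dense subset of size $\Lambda$. Counting nice names gives $2^\kappa=\Lambda$ and $\mu^\kappa=\mu$ for all regular $\mu\geq\Lambda$.

Finally, force with $\Coll(\omega,\rho_0)$ and then with $\Coll(\omega_1,2^{\aleph_0})$. This iteration has size ${<}\,\kappa$, so it preserves the equations above and, by Fact \ref{Easton}, $\DSS(\mu^+)$ for $\mu\in K$. In the resulting model $\CH$ holds, $\kappa=\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}=\aleph_{\omega+k+1}$. By Theorem \ref{Thm1}, all three assertions in $(*)$ hold for $\mu\in K$. Every other regular uncountable $\mu$ satisfies $\mu^{\aleph_0}=\mu$, so all three fail for it.
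\end{proof}

\section{Open Questions}

Our argument at $\aleph_\omega$ handles only finite gaps, since each $\dC_\rho$ must leave finitely many cardinals.

\begin{myque}
Is $(*)$ consistent with $\aleph_\omega$ being a strong limit and $2^{\aleph_\omega}>\aleph_{\omega+\omega}$? What is the exact strength of $\DSS(\aleph_{\omega+2})$ with $\aleph_\omega$ a strong limit?
\end{myque}

Theorem \ref{Thm1} only concerns the trace of a model on $\mu^+$. It leaves open whether internal clubness can fail higher up when $\mu^{\aleph_0}=\mu$.

\begin{myque}
Is $\CH$ consistent with there being, for some $\Theta$, stationarily many $N\in[H(\Theta)]^{\aleph_2}$ which are internally stationary but not internally club?
\end{myque}

\begin{myque}
Does Proposition \ref{IUIS} hold for every regular $\mu\geq\aleph_2$?
\end{myque}

\begin{thebibliography}{99}

\bibitem{Apter}
Arthur W. Apter.
\newblock Laver indestructibility and the class of compact cardinals.
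\newblock {\em J. Symb. Log.}, 63(1):149--157, 1998.

\bibitem{Baumgartner}
James E. Baumgartner.
\newblock On the size of closed unbounded sets.
\newblock {\em Ann. Pure Appl. Logic}, 54(3):195--227, 1991.

\bibitem{Cummings}
James Cummings.
\newblock Iterated forcing and elementary embeddings.
\newblock In {\em Handbook of Set Theory}, pages 775--883. Springer, 2010.

\bibitem{CF}
James Cummings and Matthew Foreman.
\newblock The tree property.
\newblock {\em Adv. Math.}, 133(1):1--32, 1998.

\bibitem{Dobrinen}
Natasha Dobrinen.
\newblock Global co-stationarity of the ground model from a new countable length sequence.
\newblock {\em Proc. Amer. Math. Soc.}, 136(5):1815--1821, 2008.

\bibitem{FT}
Matthew Foreman and Stevo Todorcevic.
\newblock A new L\"owenheim--Skolem theorem.
\newblock {\em Trans. Amer. Math. Soc.}, 357(5):1693--1715, 2005.

\bibitem{FW}
Matthew Foreman and W. Hugh Woodin.
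\newblock The generalized continuum hypothesis can fail everywhere.
\newblock {\em Ann. of Math.}, 133(1):1--35, 1991.

\bibitem{FK}
Sy-David Friedman and John Krueger.
\newblock Thin stationary sets and disjoint club sequences.
\newblock {\em Trans. Amer. Math. Soc.}, 359(5):2407--2420, 2007.

\bibitem{GitikNonsplit}
Moti Gitik.
\newblock Nonsplitting subset of $\mathcal{P}_\kappa(\kappa^+)$.
\newblock {\em J. Symb. Log.}, 50(4):881--894, 1985.

\bibitem{GitikHandbook}
Moti Gitik.
\newblock Prikry-type forcings.
\newblock In {\em Handbook of Set Theory}, pages 1351--1447. Springer, 2010.

\bibitem{JakobCascading}
Hannes Jakob.
\newblock Cascading variants of internal approachability.
\newblock arXiv:2404.18571.

\bibitem{Jakob}
Hannes Jakob.
\newblock Disjoint stationary sequences on an interval of cardinals.
\newblock {\em Fund. Math.}; arXiv:2309.01986.

\bibitem{Jech}
Thomas Jech.
\newblock {\em Set Theory: The Third Millennium Edition}.
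\newblock Springer, 2003.

\bibitem{Jensen}
Ronald B. Jensen.
\newblock The fine structure of the constructible hierarchy.
\newblock {\em Ann. Math. Logic}, 4:229--308, 1972.

\bibitem{Krueger}
John Krueger.
\newblock Some applications of mixed support iterations.
\newblock {\em Ann. Pure Appl. Logic}, 158(1):40--57, 2009.

\bibitem{Laver}
Richard Laver.
\newblock Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing.
\newblock {\em Israel J. Math.}, 29(4):385--388, 1978.

\bibitem{Levine}
Maxwell Levine.
\newblock On disjoint stationary sequences.
\newblock {\em Pacific J. Math.}, 332(1):147--165, 2024.

\bibitem{MagidorIdentity}
Menachem Magidor.
\newblock How large is the first strongly compact cardinal? or a study on identity crises.
\newblock {\em Ann. Math. Logic}, 10(1):33--57, 1976.

\bibitem{MagidorSCH}
Menachem Magidor.
\newblock On the singular cardinals problem I.
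\newblock {\em Israel J. Math.}, 28:1--31, 1977.

\bibitem{Mitchell}
William Mitchell.
\newblock Aronszajn trees and the independence of the transfer property.
\newblock {\em Ann. Math. Logic}, 5(1):21--46, 1972.

\bibitem{Shelah}
Saharon Shelah.
\newblock Strong covering without squares.
\newblock {\em Fund. Math.}, 166:87--107, 2000.

\bibitem{Unger}
Spencer Unger.
\newblock Successive failures of approachability.
\newblock {\em Israel J. Math.}, 242:663--695, 2021.

\bibitem{Velickovic}
Boban Veli\v{c}kovi\'c.
\newblock Forcing axioms and stationary sets.
\newblock {\em Adv. Math.}, 94(2):256--284, 1992.

\end{thebibliography}

\end{document}
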